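\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\kF}{\mathfrak{F}}
\newcommand{\pH}{{}^{p}\mathcal{H}}
\newcommand{\ch}{\operatorname{ch}}
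\newcommand{\td}{\operatorname{td}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title[Hecke correspondences and the Lefschetz filtration]{Hecke correspondences and the Lefschetz filtration on the compactified Jacobian.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the compactified Jacobian of an integral projective complex curve $C$ with planar singularities. We give a short proof of the Maulik--Yun conjecture that the Lefschetz and perverse filtrations on $H^*(J)$ are opposite. The Fourier transform turns the Chern character of the Picard complex into a Hecke operator of pure degree, and the conjecture follows by comparing dimensions of kernels. We then prove Yuan's statement that the theta class and its Fourier conjugate generate an $sl_2$ whose weight spaces split both filtrations. Yuan's theorem also identifies these weight spaces with Rennemo's decomposition. We show that this last assertion is true when $C$ has at worst double points, and false for every other curve.
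\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{The Lefschetz filtration.}
Let $C$ be an integral projective curve over $\bC$ of arithmetic genus $g$, with planar singularities and a marked smooth point $x$. Its compactified Jacobian $J$ is the moduli space of torsion-free sheaves of rank $1$ and degree $0$. Let $F$ be the universal sheaf on $J\times C$ which is trivial on $J\times x$. The \emph{Picard complex} and the \emph{theta class} are
\[E:=R\pr_{J*}F,\qquad \Theta:=-c_1(E)\in H^2(J).\]
Replacing $F$ by $F(nx)$ adds $n[\cO_J]$ to $[E]$, so it does not affect $\Theta$.

The \emph{Lefschetz filtration} $W_\bullet$ on $H^*(J)$ is the monodromy filtration of cup product with $\Theta$, centered at $g$ (\cite[Proposition 1.6.1]{Del}). It is characterized by $\Theta W_k\subset W_{k-2}$ and $\Theta^k:\Gr^W_{g+k}\xrightarrow{\cong}\Gr^W_{g-k}$ for $k\geq0$.

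\subsection{The perverse filtration.}
Realize $C$ as the fiber over $0\in B$ of a family of curves as in \S\ref{NC}. The relative compactified Jacobian $\pi:\cJ\to B$ has smooth total space, so the complex
\[K:=R\pi_*\bQ[\dim\cJ]\]
is isomorphic to $\bigoplus_k\pH^k(K)[-k]$ by \cite{BBD}. The stalk of ${}^p\tau_{\leq m-g}K$ at $0$ gives a subspace $P_{\leq m}\subset H^*(J)$. Maulik--Yun show that this \emph{perverse filtration} depends only on $C$, and they predict how it meets $W_\bullet$.

\begin{con}[Conjecture 2.17 in \cite{MY}]\label{conj}
The two filtrations are opposite: $H^*(J)=P_{\leq m}\oplus W_{2g-m-1}$ for all $m$.
\end{con}

Using the Hilbert schemes $C^{[n]}$, Rennemo constructs a splitting $H^*(J)=\bigoplus_jD_jH^*(J)$ of the perverse filtration (\cite[Proposition 7.1]{Ren}). We recall it in Appendix \ref{appD}. In \cite{Yuan}, Yuan approaches the conjecture by combining this splitting with the Fourier transform.

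Maulik--Shen--Yin \cite{MSY2} prove the conjecture as a consequence of a stronger theorem, namely that $P_{\leq\bullet}$ has a multiplicative splitting. They also obtain a Fourier-stable splitting. Their proof uses analytic Lagrangian fibrations, deformation quantization, and a vanishing theorem coming from the algebraic index theorem.

\subsection{The main result.}
Let $\kF$ be the Fourier transform on $H_*(J)$ considered in \cite{Yuan}; its definition is recalled in \S\ref{DFT}. Put
\[e:=\Theta\cap-,\qquad f:=-\kF\circ e\circ\kF^{-1},\]
and let $e^\vee=\Theta\cup-$ and $f^\vee$ be the transposed operators on $H^*(J)$.

\begin{thm}\label{main}
The operators $(e^\vee,[e^\vee,f^\vee],f^\vee)$ are an $sl_2$-triple. If $H_{(j)}\subset H^*(J)$ denotes the eigenspace of $[e^\vee,f^\vee]$ with eigenvalue $j-g$, then
\[P_{\leq m}=\bigoplus_{j\leq m}H_{(j)},\qquad W_k=\bigoplus_{j\geq 2g-k}H_{(j)}.\]
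In particular Conjecture \ref{conj} holds.
\end{thm}

The main theorem of \cite{Yuan} (Theorem 1.3 there) consists of Theorem \ref{main} and one more assertion, that $H_{(j)}=D_jH^*(J)$. That assertion is false in general, so the theorem cannot be proved as it is stated there. We determine exactly when it holds.

\begin{prop}\label{compare}
\begin{enumerate}
\item If all points of $C$ have multiplicity $\leq2$, then $H_{(j)}=D_jH^*(J)=H^j(J)$ for all $j$.
\item If $C$ has a point of multiplicity $\geq3$, for instance if $C$ is the plane quartic $X^4=Y^3Z$, then the class $\Theta^2\in W_{2g-4}$ does not lie in $\bigoplus_{j\geq4}D_jH^*(J)$. Hence Rennemo's decomposition does not split $W_\bullet$.
\end{enumerate}
\end{prop}

Part (2) is a direct computation, independent of Theorem \ref{main}. It also locates the difficulty: \cite[Proposition 2.4]{Yuan} asserts that $\ch_i(E)=0$ for $i\geq2$, whereas $\ch_2(E)\neq0$ for these curves (Remark \ref{ch2}).

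Our method is to keep the whole Chern character. Put
\[\kappa:=1-g-\ch(E)=\Theta-\ch_2(E)-\ch_3(E)-\cdots.\]
The Fourier transform conjugates $-\kappa$ to a Hecke operator $T$ of pure degree $-2$. Let $\bar e$ be the operator induced by $e$ on the associated graded of the perverse filtration. Elementary linear algebra then gives
\[\dim\ker\bar e^{\,j}\geq\dim\ker e^j\geq\dim\ker\kappa^j=\dim\ker T^j\geq\dim\ker\bar e^{\,j}.\]
So $e$ and $\bar e$ have the same Jordan type, which yields Conjecture \ref{conj}. One commutation relation between $T$ and $\kappa$ then identifies $f$. The proof of Theorem \ref{main} uses no Hilbert schemes, symplectic forms or quantization.

\begin{rem}
Several ideas come from earlier work. Fourier transforms on homology attached to Arinkin's sheaf are studied in \cite{MSY1}. The principle that a Fourier conjugate of pure degree produces a splitting is central to \cite{MSY2}, where it is applied to the whole cup product. We need it for one operator only, where purity is a Todd class computation; in return we do not obtain multiplicativity. The Hecke eigenproperty of Arinkin's sheaf is \cite[Theorem 4.21]{Gro}, where it is attributed to Arinkin. We include a proof, by a depth argument in the spirit of \cite[\S3.10]{Hai}. Hecke operators and tautological classes are used to construct $sl_2$-triples in \cite{HMMS} for Higgs bundles, and in \cite{Pol} for smooth curves, where $T$ is Pontryagin product with the curve.
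\end{rem}

\subsection{The plan of the paper.}
The geometry of the Hecke correspondence occupies \S\ref{SH}. In \S\ref{DFT} we translate it into identities between operators. The conjecture is proved in \S\ref{OPP}, and the rest of Theorem \ref{main} in \S\ref{TRI}. Appendix \ref{appC} states the standard facts on convolution that we use. Appendix \ref{appD} proves Proposition \ref{compare}.

\subsection{Notations, conventions and preliminaries.}\label{NC}
No result of \cite{Yuan} or \cite{MSY2} is used.
\begin{itemize}
\item Homology and cohomology have rational coefficients. A cohomology class also denotes the operator of cap product with it. We assume $g\geq1$, since otherwise $J$ is a point.
\item $\cC\to B$ is a family satisfying (A1)--(A4) of \cite[\S2]{MY}, as in the statement of their conjecture. In particular it is a flat projective family of integral locally planar curves, $B$ and $\cJ$ are smooth and irreducible, there is a section $s$ in the smooth locus, which we take with $s(0)=x$, and the $\delta$-invariant satisfies
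\begin{equation}\label{delta}
\operatorname{codim}_B\{b:\delta(\cC_b)\geq d\}\geq d\quad\text{for all }d.
\end{equation}
We shrink $B$ freely around $0$. Thus $B$ is affine, and the vector bundles on $B$ that occur below are trivial.
\item The fibers of $\pi$ are integral local complete intersections (l.c.i.) of dimension $g$, in which line bundles are dense (\cite{AIK}). So $\pi$ is flat, and fiber products over $B$ of copies of $\cC$ and $\cJ$ are integral and l.c.i. We put $\cZ:=\cJ\times_B\cJ$, with projections $q_1,q_2$.
\item $\cF$ is the universal sheaf on $\cJ\times_B\cC$, trivial along $s$, and $\cE:=R\pr_{\cJ*}\cF$. The involution $G\mapsto\mathcal{H}om(G,\cO)$ of $\cJ$ is denoted by $\nu$.
\item (Arinkin \cite[Theorems A and C, \S\S6--7]{Ari}.) There is a Poincar\'e sheaf $\cP$ on $\cZ$, flat over each factor with maximal Cohen--Macaulay fibers. On pairs of line bundles it is the inverse Deligne pairing, $\cP_{(G,M)}=\langle G,M\rangle^{-1}$. Its inverse under convolution is $(\nu\times1)^*\cP[g]$. We follow the normalization of \cite{Yuan}; Arinkin's sheaf is $(\nu\times1)^*\cP$.
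\item (Ng\^o's support theorem \cite{Ngo}, in the form \cite[Theorem 2.4]{MY}.) Each $\pH^k(K)$ is the intermediate extension of the local system $b\mapsto H^{g+k}(\cJ_b)$ on the locus of smooth curves.
\end{itemize}

\section{Some properties of the Hecke correspondence.}\label{SH}

\subsection{The correspondence and its Todd class.}
Let $\cY:=\operatorname{Proj}\operatorname{Sym}\cF$, with tautological quotient line bundle $\cL$. A point of $\cY$ is a sheaf $G\in\cJ$ together with a subsheaf $G'$ such that $G/G'\cong\bC_y$ for a point $y$ of the curve. Define
\[p,q:\cY\to\cJ,\quad\sigma:\cY\to\cC\qquad\text{by}\qquad p=G,\quad q=G'(s),\quad\sigma=y.\]
The map $\rho:=(p,\sigma):\cY\to\cJ\times_B\cC$ is an isomorphism over the locus where $G$ is free at $y$, and its other fibers are projective spaces of positive dimension. Let $Y\subset\cY$ be the fiber over $0\in B$, and put
\[\xi:=\sigma^*c_1(\cO(s)),\qquad\lambda:=c_1(\cL).\]
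In $H^*(Y)$ we have
\begin{equation}\label{xi}
\xi^2=\xi\lambda=0.
\end{equation}
Indeed $\xi$ is supported on $\sigma^{-1}(x)=J\times x$, and both $\xi$ and $\lambda$ vanish on its neighborhood $J\times(\text{disc})$.

\begin{lemma}\label{geom}
\begin{enumerate}
\item For $k\geq1$, the locus in $\cJ\times_B\cC$ over which the fibers of $\rho$ have dimension $\geq k$ has codimension $\geq2k+1$.
\item $\cY$ is integral and l.c.i., of dimension $\dim\cJ+1$.
\item The virtual bundle $T_p:=T_{\cY}-p^*T_{\cJ}$ satisfies $\td(T_p)|_Y=1+(1-g)\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On this locus $G_y$ needs at least $k+1$ generators. For general $t\in\mathfrak m_y$ the length of $G_y/tG_y$ is the multiplicity of the curve at $y$. So this multiplicity is at least $k+1$, and $\delta\geq k(k+1)/2$. In a given fiber $\cJ_b\times\cC_b$ the locus has codimension $\geq2$, because $y$ is singular and $G$ is not a line bundle. By \eqref{delta} its total codimension is at least $k(k+1)/2+2\geq2k+1$.

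(2) We first embed $\cC$ as a closed subscheme of a smooth quasi-projective family of surfaces $\cS\to B$. Choose $\cC\subset\bP^N\times B$. As $C$ is reduced and locally planar, $N-2$ general forms of large degree vanishing on $C$ have independent differentials at every point of $C$ (\cite{AK}). Lift them to forms vanishing on $\cC$. Let $\cS$ be the open part of their zero scheme where the differentials along $\bP^N$ are independent. It contains $\cC$ after shrinking $B$.

On the smooth variety $\cJ\times_B\cS$ the sheaf $\cF$ is Cohen--Macaulay of codimension $1$. It therefore has a resolution
\[0\to A_1\to A_0\to\cF\to0\]
by vector bundles of the same rank $a$. Now $\cY$ is the zero scheme of $A_1\to\cO(1)$ in $\operatorname{Proj}\operatorname{Sym}A_0$, which is smooth of dimension $\dim\cJ+a+1$. So each component of $\cY$ has dimension $\geq\dim\cJ+1$. By (1) the exceptional locus of $\rho$ has smaller dimension, and its complement is integral of dimension $\dim\cJ+1$. Hence $\cY$ is irreducible, l.c.i.\ and generically reduced, which proves (2). We also get
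\begin{equation}\label{tangent}
T_p=\sigma^*T_{\cS/B}+\rho^*(A_0^\vee-A_1^\vee)\otimes\cL-\cO.
\end{equation}

(3) Let $S=\cS_0$. The complex $A_1\to A_0$ on $J\times S$ is exact off $J\times C$, so it has a localized Chern character in
\[H^*_{J\times C}(J\times S)=H^*(J)\otimes H^*_C(S),\qquad H^i_C(S)=H_{4-i}(C).\]
The group $H^i_C(S)$ is zero for $i<2$, is spanned by $[C]$ for $i=2$, and maps to zero in $H^*(C)$ for $i>2$. Thus only the term of the form $u\otimes[C]$ survives restriction to $J\times C$. To find $u$, restrict to $J\times\Delta$, where $\Delta\subset S$ is a small disc transverse to $C$ at $x$. There the complex resolves $F|_{J\times x}=\cO_{J\times x}$, so $u=1$. We conclude that $\ch(\rho^*(A_0-A_1))|_Y=(C\cdot C)\xi$. By \eqref{tangent}, \eqref{xi} and adjunction,
\[\ch(T_p)|_Y=2-(K_S\cdot C)\xi-(C\cdot C)\xi\exp(\lambda)-1=1+(2-2g)\xi.\]
Since $\xi^2=0$, this gives (3).
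\end{proof}

\subsection{The Hecke operator.}
Put $V:=H_*(J)$, and identify it with $H^*(\cJ,\cJ\setminus J)$. For $v\in V$ the cap product $q^*v\cap[\cY]$ lies in $H_*(Y)$. For an even class $\alpha\in H^*(Y)$ define
\[T[\alpha](v):=p_*\bigl(\alpha\cap(q^*v\cap[\cY])\bigr),\qquad T:=T[1].\]
The \emph{Hecke operator} $T$ maps $H_i(J)$ to $H_{i+2}(J)$. For even classes $a,b$ on $\cJ$ we have
\begin{equation}\label{rules}
T[p^*a\cdot\alpha\cdot q^*b]=a\circ T[\alpha]\circ b,\qquad T[\xi]=1.
\end{equation}
The first equality is the projection formula. The second holds because $(p,q)$ maps the divisor $\sigma^{-1}(s)$ isomorphically onto the diagonal.

\begin{lemma}\label{relation}
$\exp(-e)\,T\exp(e)=T+[T,\kappa]-\kappa$.
\end{lemma}

\begin{proof}
The tautological sequence $0\to G'\to G\to\bC_y\to0$ on $Y\times C$ is
\[0\to(q\times1)^*F(-x)\otimes\sigma^*\cO(-x)\to(p\times1)^*F\to(1,\sigma)_*\cL\to0.\]
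Here the twist $\sigma^*\cO(-x)$, a line bundle pulled back from $Y$, is found by restricting to $Y\times x$. Push forward to $Y$ and take Chern characters:
\[1-g-p^*\kappa=(-g-q^*\kappa)(1-\xi)+\exp(\lambda).\]
In degree $2$ this reads $q^*\Theta-p^*\Theta=\lambda+g\xi$. Therefore, by \eqref{xi},
\[\exp(q^*\Theta-p^*\Theta)=\exp(\lambda)+g\xi=1+q^*\kappa-p^*\kappa-\xi\,q^*\kappa.\]
Apply $T[-]$ and use \eqref{rules}.
\end{proof}

\subsection{The Poincar\'e sheaf on the Hecke correspondence.}

\begin{prop}\label{eigen}
For the maps $p\times1,\,q\times1:\cY\times_B\cJ\to\cZ$ we have
\[R(p\times1)_*(q\times1)^*\cP\cong\cP\otimes^Lq_2^*\cE.\]
\end{prop}

\begin{proof}
Consider the birational map of integral Cohen--Macaulay varieties
\[r:=\rho\times1:\ X':=\cY\times_B\cJ\longrightarrow X:=\cJ\times_B\cC\times_B\cJ.\]
It is a flat base change of $\rho$, so it satisfies the bound of Lemma \ref{geom} (1). Put $\cM:=(q\times1)^*\cP$ on $X'$ and $\cN:=\pr_{13}^*\cP\otimes\pr_{32}^*\cF$ on $X$. The latter tensor product agrees with the derived one because $\cF$ is flat over $\cJ$. It suffices to prove $Rr_*\cM\cong\cN$, since we may then apply $R\pr_{13*}$ and the projection formula.

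The sheaf $\cM$ is flat over $\cY$ with maximal Cohen--Macaulay fibers. The sheaf $\cN$ is flat over the last factor $\cJ$, and its fiber over $M\in\cJ_b$ is the maximal Cohen--Macaulay sheaf $\cP|_{\cJ_b\times M}\boxtimes M$ on $\cJ_b\times\cC_b$. So $\cM$ and $\cN$ are maximal Cohen--Macaulay.

Let $U\subset X$ be the set of $(G,y,M)$ where $G$ and $M$ are line bundles and $y$ is a smooth point. Over $U$ the map $r$ is an isomorphism, and $\cM\cong\cN$ by the bilinearity of the Deligne pairing:
\[\langle G(s-y),M\rangle^{-1}=\langle G,M\rangle^{-1}\otimes M|_y\otimes M|_s^{-1}.\]
The complement of $U$ lies over the locus of singular curves and is nowhere dense in each fiber, so it has codimension $\geq2$. So does its preimage in $X'$, by Lemma \ref{geom} (1). Sections of maximal Cohen--Macaulay sheaves extend uniquely across codimension $2$, whence $r_*\cM\cong\cN$.

Suppose that $\mathcal R:=\tau_{>0}Rr_*\cM$ is nonzero, and localize at a generic point $z$ of its support. Let $k=\dim r^{-1}(z)\geq1$ and $d=\dim\cO_{X,z}\geq2k+1$. The cohomology of $\mathcal R$ has finite length and lies in degrees $1\leq i\leq k$. For such $i$ consider the exact sequence of local cohomology
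\[H^i_{r^{-1}(z)}(\cM)\longrightarrow H^i_z(\mathcal R)=H^i(\mathcal R)\longrightarrow H^{i+1}_z(\cN).\]
The left term vanishes because $\cM$ has depth $\geq d-k>i$ at every point of $r^{-1}(z)$. The right term vanishes because $\cN$ has depth $d>i+1$. Hence $\mathcal R_z=0$, a contradiction.
\end{proof}

\section{Proof of the main result.}

\subsection{The Fourier transform.}\label{DFT}
Classes in $H^{BM}_*(\cZ)$, which we call \emph{correspondences}, act on $V$ as in Appendix \ref{appC}. The Fourier transform $\kF$ is the action of $\td(T_{\cZ})^{-1}\cap\tau(\cP)$, where $\tau$ is the Riemann--Roch map. Let $\Phi$ be the action of
\[\mathrm{RR}(\cP)=q_1^*\td(T_{\cJ})^{-1}\cap\tau(\cP).\]
As $T_{\cZ}=q_1^*T_{\cJ}+q_2^*T_{\cJ}-T_B$, we have $\Phi=\kF\circ\td(T_{\cJ})$. By the next proposition both operators are invertible. Since $\td(T_{\cJ})$ commutes with $e$,
\begin{equation}\label{fPhi}
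f=-\Phi e\Phi^{-1}.
\end{equation}

\begin{prop}\label{fourier}
\begin{enumerate}
\item $\Phi^2=(-1)^g\nu_*$, and this operator commutes with $e$.
\item $T=-\Phi\kappa\Phi^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Arinkin's inversion formula, $[\cP]*[\cP]$ is $(-1)^g$ times the class of the structure sheaf of the graph of $\nu$. Apply the ring homomorphism $\mathrm{RR}$ of Theorem \ref{CG} (2).

It remains to see that $\nu^*\Theta=\Theta$. Serre duality gives $R\pr_{J*}((\nu\times1)^*F\otimes\omega_C)\cong E^\vee[-1]$, whose first Chern class is $c_1(E)$. The twist by $\omega_C$ does not affect $c_1$, because $\omega_C$ comes from a divisor in the smooth locus and $F|_{J\times y}$ is topologically trivial for smooth $y$.

(2) Proposition \ref{eigen} says that $[R(p,q)_*\cO_{\cY}]*[\cP]=[\cP]*[(1,1)_*\cE]$; no derived pullback is needed because $\cP$ is flat over the first factor. Apply $\mathrm{RR}$ and \eqref{RRY} to get $T[\td(T_p)]\circ\Phi=\Phi\circ\ch(E)$. By Lemma \ref{geom} (3) and \eqref{rules}, this is
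\[(T+1-g)\Phi=\Phi(1-g-\kappa).\qedhere\]
\end{proof}

The space $V$ is the cohomology of the costalk of $K$ at $0$. Let $V_{\leq k}\subset V$ be the subspace given by ${}^p\tau_{\leq k}K$, and let $\Gr V$ be the associated graded. By Verdier duality,
\begin{equation}\label{perp}
P_{\leq m}=(V_{\leq g-m-1})^\perp.
\end{equation}
We say that an operator has \emph{degree} $d$ if it maps $H_i(J)$ to $H_{i-d}(J)$ for all $i$. Thus $e$ has degree $2$ and $T$ has degree $-2$. A correspondence $\Gamma$ of degree $d$ is a morphism $K\to K[d]$ by Theorem \ref{CG} (1), so
\begin{equation}\label{shift}
\Gamma(V_{\leq k})\subset V_{\leq k+d}.
\end{equation}
Write $\bar\Gamma:\Gr_kV\to\Gr_{k+d}V$ for the induced operator. We extend this notation additively to correspondences of mixed degree, such as $\Phi$.

\begin{lemma}\label{symbol}
There is an $sl_2$-triple $(\bar e,h,\Lambda)$ on $\Gr V$ such that $h=[\bar e,\Lambda]$ acts by $k$ on $\Gr_kV$. Moreover $\bar\Phi=(-1)^gw$, where $w:=\exp(\bar e)\exp(-\Lambda)\exp(\bar e)$.
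\end{lemma}

\begin{proof}
The operators $\bar e$ and $\bar\Phi$ come from endomorphisms of $\bigoplus_k\pH^k(K)$. By the support theorem, these are the same as endomorphisms of the local system $H^*(\cJ_b)$ over the locus of smooth curves. So we may work on a smooth Jacobian, where both statements are classical (see \cite{Bea}). The triple is given by hard Lefschetz, and $\Lambda$ is monodromy invariant by uniqueness. The operator $\Phi$ is the transform with kernel $\exp(\mathrm{add}^*\Theta-q_1^*\Theta-q_2^*\Theta)$. A symplectic basis of $H^1$ exhibits $\Phi$ and $w$ as $g$-th tensor powers of the operators for $g=1$. In that case both $\Phi$ and $-w$ send $1\mapsto-\Theta$ and $\Theta\mapsto1$, and act by $-1$ on $H^1$.
\end{proof}

\subsection{The two filtrations are opposite.}\label{OPP}

\begin{prop}\label{split}
There is a decomposition $V=\bigoplus_kV_k$, compatible with the homological grading, such that $V_{\leq k}=\bigoplus_{i\leq k}V_i$ and $e(V_k)\subset V_{k+2}$.
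\end{prop}

\begin{proof}
For $j\geq1$ we have
\begin{align*}
\dim\ker\bar e^{\,j}\geq\dim\ker e^j&\geq\dim\ker\kappa^j=\dim\ker T^j\\
&\geq\dim V_{\leq j-1}-\dim V_{\leq-j-1}=\dim\ker\bar e^{\,j}.
\end{align*}
The five steps are justified, in order, as follows.
\begin{itemize}
\item $\Gr(\ker e^j)\subset\ker\bar e^{\,j}$.
\item $\kappa$ is $e$ plus terms of higher degree. So $e^j$ kills the component of top homological degree of any element of $\ker\kappa^j$.
\item $T$ is conjugate to $-\kappa$ by Proposition \ref{fourier}.
\item $T^j$ maps $V_{\leq j-1}$ into $V_{\leq-j-1}$ by \eqref{shift}.
\item By Lemma \ref{symbol}, $\Gr V$ is an $sl_2$-module. An irreducible summand of dimension $n$ contributes $\min(n,j)$ to both sides.
\end{itemize}

All terms are therefore equal, and $\Gr(\ker e^j)=\ker\bar e^{\,j}$. For each $j$ choose a homogeneous basis of the space $\ker\bar e^{\,j}\cap\Gr_{1-j}V$ of lowest weight vectors. Lift its elements to homogeneous vectors $v\in\ker e^j\cap V_{\leq1-j}$. The vectors $e^iv$ with $0\leq i<j$ lift a basis of $\Gr V$. Let $V_k$ be the span of those with $1-j+2i=k$.
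\end{proof}

From now on we use this decomposition to identify $V$ with $\Gr V$. Then $e=\bar e$, and $(e,h,\Lambda)$ is an $sl_2$-triple on $V$ with weight spaces $V_k$. Its members have degrees $2,0,-2$. Dualizing, and using \eqref{perp} and the characterization of $W_\bullet$, we find
\begin{equation}\label{both}
P_{\leq m}=\bigoplus_{j\leq m}V_{g-j}^\vee,\qquad W_k=\bigoplus_{j\geq2g-k}V_{g-j}^\vee.
\end{equation}
This proves Conjecture \ref{conj}.

\subsection{The $sl_2$-triple.}\label{TRI}

\begin{prop}\label{weyl}
$\Phi=(-1)^gw$ as operators on $V$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{fPhi} and Proposition \ref{weyl}, $f=-wew^{-1}=\Lambda$. So $[e^\vee,f^\vee]=-h^\vee$, and $(e^\vee,-h^\vee,f^\vee)$ is an $sl_2$-triple with $H_{(j)}=V_{g-j}^\vee$. Now apply \eqref{both}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weyl}]
The algebra $\operatorname{End}(V)$ is bigraded by degree and by \emph{weight}, the eigenvalue of $\ad h$. Define the \emph{level} to be degree minus weight, and write $a_j$ for the component of level $j$ of an operator $a$. The operators $e,h,\Lambda,w$ have level $0$. By \eqref{shift}, a correspondence $\Gamma$ has no component of negative level, and $\Gamma_0=\bar\Gamma$. Put $\tilde a:=waw^{-1}$. The map $a\mapsto\tilde a$ preserves levels and changes the signs of weights, and its square is $(-1)^k$ in weight $k$.

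By Lemma \ref{symbol} we can write $\Phi=(-1)^gw\gamma$, where $\gamma-1$ has only positive levels. Suppose $\gamma\neq1$, and let $n\geq1$ be minimal with $\gamma_n\neq0$.

\emph{Step 1: $\tilde\gamma_n=-\gamma_n$.} By Proposition \ref{fourier} (1), $\Phi^2$ is a correspondence of degree $0$ which commutes with $e$. It preserves $V_{\leq k}$ and the monodromy filtration $\bigoplus_{i\geq k}V_i$ of $e$, hence each $V_k$. So $\Phi^2$ has level $0$ and equals $w^2$. This means $w^{-1}\gamma w\gamma=1$, and the claim is the level $n$ part of this equation.

\emph{Step 2: $\gamma_n$ has weight $0$.} By Proposition \ref{fourier} (2), $T=-w(\gamma\kappa\gamma^{-1})w^{-1}$. Put $\beta:=[\gamma_n,\kappa_0]$ and $\alpha:=\kappa_n+\beta$. Then
\[T_j=-\tilde\kappa_j\quad(j<n),\qquad T_n=-\tilde\alpha.\]
Since $T$ has degree $-2$, the component $T_j$ has weight $-j-2$. So $\kappa_j$ has weight $j+2$ for $j<n$, and $\alpha$ has weight $n+2$. In particular $\kappa_0$ has degree $2$, which gives $\kappa_0=e$ and $T_0=\Lambda$.

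As $\kappa$ commutes with $e$, so does every weight component of $\kappa_n$. Let $u$ be a component of $\gamma_n$ of weight $\leq-2$. Then $[u,e]$ is a weight component of $-\kappa_n=\beta-\alpha$, so $(\ad e)^2u=0$. But $(\ad e)^2$ is injective in weights $\leq-2$, so $u=0$. By Step 1, the weights of $\gamma_n$ are even and symmetric about $0$. Hence $\gamma_n$ has weight $0$.

\emph{Step 3: $\beta=0$.} By Step 2, $\alpha$ and $-\beta$ are the weight components of $\kappa_n$. They are therefore killed by $\ad e$, and have weights $n+2$ and $2$. The level $n$ part of Lemma \ref{relation} is
\[\exp(-\ad e)T_n=T_n+[T_n,e]+[\Lambda,\kappa_n]-\kappa_n+Q,\qquad Q:=\sum_{0<j<n}[\kappa_j,\tilde\kappa_{n-j}].\]
Let $\Pi$ be the equivariant projection of $\operatorname{End}(V)$ onto the isotypic component of the three-dimensional representation of $sl_2$. It fixes $\beta$, and it kills $\alpha$ and hence $T_n$. Thus
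\[\Pi Q=[\Lambda,\beta]-\beta.\]
The $j$-th term of $Q$ has weight $2j-n$, and conjugation by $w$ sends it to the $(n-j)$-th term up to sign. Consequently $w$ exchanges, up to sign, the components of $\Pi Q$ of weights $2$ and $-2$. These components are $-\beta$ and $0$, so $\beta=0$.

We have shown that $\gamma_n$ commutes with $h$ and $e$. It then commutes with $\Lambda$, and so with $w$. By Step 1, $\gamma_n=0$, a contradiction.
\end{proof}

\appendix

\section{A review of convolution.}\label{appC}
The facts below hold for any projective morphism $\cJ\to B$ of smooth quasi-projective varieties. A class $\Gamma\in H^{BM}_*(\cZ)$ acts on $V=H^*(\cJ,\cJ\setminus J)$ by
\[\Gamma(v):=q_{1*}(q_2^*v\cap\Gamma),\]
where the cap product lies in $H_*(J\times J)$. We say that $\Gamma$ has degree $d$ if it lies in $H^{BM}_{2\dim\cJ-d}(\cZ)$. Only even $d$ occur in this paper. For example $T$ is the action of $(p,q)_*[\cY]$, while $e$ and $\kappa$ are the actions of classes on the diagonal.

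Both $H^{BM}_*(\cZ)$ and the Grothendieck group $K_0(\cZ)$ of coherent sheaves are rings under the convolution $a*b=\pr_{13*}(\pr_{12}^*a\cdot\pr_{23}^*b)$. Here the intersection product, respectively the derived tensor product, is taken with supports in the smooth variety $\cJ\times\cJ\times\cJ$. Let $\tau:K_0(\cZ)\to H^{BM}_*(\cZ)$ be the Riemann--Roch map of \cite[Chapter 18]{Ful}.

\begin{thm}[\S8.6 and Theorem 5.11.11 in \cite{CG}]\label{CG}\leavevmode
\begin{enumerate}
\item There are isomorphisms $H^{BM}_{2\dim\cJ-d}(\cZ)\cong\operatorname{Hom}(K,K[d])$. They take convolution to composition, and the action on the homology of a fiber to the action on the costalk of $K$.
\item The map $\mathrm{RR}(a):=q_1^*\td(T_{\cJ})^{-1}\cap\tau(a)$ is a ring homomorphism from $K_0(\cZ)$ to $H^{BM}_*(\cZ)$.
\end{enumerate}
\end{thm}

Finally, let $X$ be a quasi-projective l.c.i.\ variety with a proper map $(p,q):X\to\cZ$, and let $A$ be a perfect complex on $X$. The map $\tau$ commutes with proper push-forward, and $\tau(A)=\ch(A)\td(T_X)\cap[X]$ (\cite[\S18.3]{Ful}). Hence
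\begin{equation}\label{RRY}
\mathrm{RR}\bigl(R(p,q)_*A\bigr)=(p,q)_*\bigl(\ch(A)\td(T_X-p^*T_{\cJ})\cap[X]\bigr).
\end{equation}

\section{Proof of Proposition \ref{compare}.}\label{appD}
Let $AJ:C^{[n]}\to J$ send $Z$ to $I_Z(nx)$, and let $i:C^{[n-1]}\hookrightarrow C^{[n]}$ add the point $x$. Rennemo's operators on $\bigoplus_nH_*(C^{[n]})$ include $\mu_+[pt]=i_*$, the Gysin map $\mu_-[pt]=i^!$, and a second lowering operator $\mu_-[C]$. Let $N_n\subset H_*(C^{[n]})$ be the common kernel of the two lowering operators. By \cite[Theorem 1.2]{Ren}, $H_*(J)$ is the direct sum of the spaces $D_nH_*(J):=AJ_*N_n$, and the kernel of $i^!$ on $H_*(C^{[n]})$ is $\bigoplus_{j\leq n}(i_*)^{n-j}N_j$. The decomposition $D_\bullet H^*(J)$ is the dual one.

Locally, $i$ is the product of a smooth divisor in a manifold with another space (see the proof of \cite[Lemma 2.1]{Ren}). Its complement is $C_\circ^{[n]}$, where $C_\circ:=C\setminus\{x\}$. The Gysin sequence therefore identifies $\ker i^!$ with the image of $H_*(C_\circ^{[n]})$. Since $AJ\circ i=AJ$, we obtain
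\begin{equation}\label{Dopen}
\bigoplus_{j\leq n}D_jH_*(J)=AJ_*H_*(C_\circ^{[n]}).
\end{equation}

\begin{proof}[Proof of (1)]
At a singular point the completed local ring is $R=\bC[[t,u]]/(u^2-t^a)$. An ideal of colength $m$ can be written $t^jI$ with $I\not\subset tR$. Then $R/I$ is a quotient of $\bC[[t]]$, so
\[I=(t^l,\,u-\phi(t)),\qquad\phi^2\equiv t^a\bmod t^l,\qquad m=2j+l.\]
Any two solutions $\phi$ agree up to sign modulo $t^{\lceil l/2\rceil}$. So the punctual Hilbert scheme of length $m$ has dimension $\leq m/2$.

Let $\eta:C_\circ^{[n]}\to\operatorname{Sym}^nC_\circ$ be the Hilbert--Chow map, which is proper. By the bound just proved, $R^j\eta_*\bQ$ is supported on cycles having total multiplicity $\geq j$ at the singular points. These form an affine variety of dimension $\leq n-j$. Artin vanishing and the Leray spectral sequence give $H^d(C_\circ^{[n]})=0$ for $d>n$. By \eqref{Dopen}, $D_nH^d(J)=0$ for $d>n$.

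On the other hand $D_nH^d(J)\cong\Gr^P_nH^d(J)$ by \cite[Proposition 7.1]{Ren}. This is zero for $d<n$, because a perverse sheaf on $B$ has no stalk cohomology below degree $-\dim B$. So $D_nH^*(J)=H^n(J)$, and $P_{\leq n}=H^{\leq n}(J)$. This filtration has only one splitting compatible with the cohomological grading, whence $H_{(n)}=H^n(J)$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $y$ have multiplicity $\geq3$, so that $\cO_{C,y}/\mathfrak m_y^3\cong\bC[t,u]/(t,u)^3$. The subschemes of length $3$ supported at $y$ are then the same for $C$ as for the plane. They form a projective surface $\Sigma\subset C_\circ^{[3]}$. Let $\cQ$ be the rank $3$ bundle on $\Sigma$ with fibers $H^0(\cO_Z)$. It is a quotient of the trivial bundle with fiber $\cO_{C,y}/\mathfrak m_y^3$, and $\det\cQ$ gives the Pl\"ucker embedding of $\Sigma$.

For the $2$-jet of an arc $\epsilon\mapsto\epsilon v+\epsilon^2v'$ in $\bC^2$, the Pl\"ucker coordinates are $(v\wedge v',v^3)\in\bigwedge^2\bC^2\oplus\operatorname{Sym}^3\bC^2$. So $\Sigma$ is embedded as the cone over a twisted cubic, and $\int_\Sigma c_1(\cQ)^2=3$.

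The family $I_Z(3x)$ on $\Sigma\times C$ is trivial along $\Sigma\times x$, so it is the pullback of $F$. Hence on $\Sigma$ we have
\begin{equation}\label{EQ}
AJ^*[E]=(4-g)[\cO]-[\cQ],\qquad\int_\Sigma AJ^*\Theta^2=\int_\Sigma c_1(\cQ)^2=3.
\end{equation}
By \eqref{Dopen} the class $AJ_*[\Sigma]$ lies in $\bigoplus_{j\leq3}D_jH_*(J)$, and we have just seen that it pairs nontrivially with $\Theta^2$. So $\Theta^2\notin\bigoplus_{j\geq4}D_jH^*(J)$. Finally $\Theta^2\in W_{2g-4}$, because $1\in W_{2g}=H^*(J)$.
\end{proof}

\begin{rem}\label{ch2}
By \eqref{EQ}, $\int_\Sigma AJ^*\ch_2(E)=\int_\Sigma c_2(\cQ)-\frac32$, which is not an integer. So $\ch_2(E)\neq0$ whenever $C$ has a point of multiplicity $\geq3$.
\end{rem}

\begin{thebibliography}{HMMS}

\bibitem[AIK]{AIK} A. Altman, A. Iarrobino and S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, in Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 1--12.

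\bibitem[AK]{AK} A. Altman and S. Kleiman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra 7 (1979), 775--790.

\bibitem[Ari]{Ari} D. Arinkin, \emph{Autoduality of compactified Jacobians for curves with plane singularities}, J. Algebraic Geom. 22 (2013), 363--388.

\bibitem[Bea]{Bea} A. Beauville, \emph{The action of $SL_2$ on abelian varieties}, J. Ramanujan Math. Soc. 25 (2010), 253--263.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[CG]{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[Del]{Del} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Gro]{Gro} M. Groechenig, \emph{Moduli of flat connections in positive characteristic}, Math. Res. Lett. 23 (2016); numbering as in arXiv:1201.0741.

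\bibitem[Hai]{Hai} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001), 941--1006.

\bibitem[HMMS]{HMMS} T. Hausel, A. Mellit, A. Minets and O. Schiffmann, \emph{$P=W$ via $\mathcal H_2$}, arXiv:2209.05429.

\bibitem[MSY1]{MSY1} D. Maulik, J. Shen and Q. Yin, \emph{Perverse filtrations and Fourier transforms}, arXiv:2308.13160.

\bibitem[MSY2]{MSY2} D. Maulik, J. Shen and Q. Yin, \emph{Multiplicative decomposition theorem via deformation quantizations}, arXiv:2612.10076.

\bibitem[MY]{MY} D. Maulik and Z. Yun, \emph{Macdonald formula for curves with planar singularities}, J. Reine Angew. Math. 694 (2014), 27--48.

\bibitem[Ng\^o]{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010), 1--169.

\bibitem[Pol]{Pol} A. Polishchuk, \emph{Lie symmetries of the Chow group of a Jacobian and the tautological subring}, J. Algebraic Geom. 16 (2007), 459--476.

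\bibitem[Ren]{Ren} J. V. Rennemo, \emph{Homology of Hilbert schemes of points on a locally planar curve}, J. Eur. Math. Soc. 20 (2018), 1629--1654.

\bibitem[Yuan]{Yuan} Y. Yuan, \emph{Lefschetz filtration and Perverse filtration on the compactified Jacobian}, arXiv:2603.07193, March 2026.

\end{thebibliography}
\end{document}
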